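\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\width}{width}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Discrete convex chasing, wide lattice sections, and the mixed-integer Helly number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study convex body chasing and convex function chasing for a player who has to occupy integer points. For $d \ge 2$, we show that the deterministic competitive ratio on the grid $\{0,\ldots,N\}^d$ with an $\ell_p$-norm is $2^d N$, up to a factor that is polynomial in $d$ and independent of $N$. For nested requests the dependence on $N$ disappears: in $\Z^d \times \R^m$ with any norm we obtain the ratio $O(h \log^3 h)$, where $h = 2^d(m+1)$ is the mixed-integer Helly number, and for the maximum norm no ratio below $h-1$ is possible. We also determine for which $d$ and $m$ arbitrary convex requests in $\Z^d \times \R^m$ can be chased competitively. The upper bounds come from a structural result on the sections of large lattice width of a convex body.
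\end{abstract}

\maketitle


\section{Summary}
\label{sec:summary}

In convex body chasing, a player must enter each of a sequence of convex sets as soon as it is revealed, and pays for the distance travelled. We consider this problem, and its version for convex functions, under integrality constraints. As far as we know, the order of the competitive ratio had been determined only for a single integer variable. We prove the following.

\begin{enumerate}
\item For $d \ge 2$, the deterministic competitive ratio of convex function chasing on $\{0,\ldots,N\}^d$ with an $\ell_p$-norm lies between $2^d N/24$ and $O(d^4 2^d N)$ (Theorem~\ref{thm:grid}). The earlier bounds were $\Omega(2^d/d)$ and $2(N+1)^d-1$.
\item Nested convex sets in $\Z^d \times \R^m$ can be chased with ratio $O(h \log^3 h)$ in every norm, where $h = 2^d(m+1)$ (Theorem~\ref{thm:nested}).
\item For the maximum norm, this is optimal up to the logarithmic factor (Proposition~\ref{prop:nestedlower}).
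\item Without nestedness, a competitive algorithm on $\Z^d \times \R^m$ exists only if $d=0$ or $(d,m)=(1,0)$, even when randomization is allowed (Proposition~\ref{prop:classification}).
\item A convex body has boundedly many wide lattice sections of top dimension. One of them is central: if it stops being wide as the body shrinks, then so does a fixed fraction of them all (Proposition~\ref{prop:central}).
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:online} states the results on chasing and compares them with earlier work. Section~\ref{sec:sections} develops the geometry of numbers behind the upper bounds. Theorem~\ref{thm:nested} is proved in Section~\ref{sec:nestedproof}, and Propositions~\ref{prop:gridlower} and~\ref{prop:classification} in Section~\ref{sec:lowerproof}.


\section{The main results from the viewpoint of online algorithms}
\label{sec:online}

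\subsection{Background and notation}

Fix a norm on $\R^n$, a closed set $X \subseteq \R^n$ of allowed positions, and a starting point $x_0 \in X$. In \emph{convex function chasing on $X$}, an online algorithm receives at time $t$ a convex function $f_t \colon \R^n \to [0,\infty]$ that is finite somewhere on $X$. It then chooses $x_t \in X$ and pays
\[
  \|x_t - x_{t-1}\| + f_t(x_t) \text{.}
\]
We call the two terms the \emph{movement cost} and the \emph{service cost}. In \emph{convex body chasing on $X$}, the request is a closed convex set $K_t$ that meets $X$. The algorithm must choose $x_t \in K_t \cap X$, and it pays only for movement. The requests are \emph{nested} if $K_1 \supseteq K_2 \supseteq \cdots$.

We write $\ALG$ for the total cost of the algorithm, and $\OPT$ for the least cost of a schedule that starts at $x_0$ and knows all requests in advance. The algorithm is \emph{$\gamma$-competitive} if $\ALG \le \gamma \cdot \OPT$ for every finite sequence of requests. The \emph{competitive ratio} of a problem is the infimum of the achievable $\gamma$. Algorithms are deterministic unless we say otherwise, and their running time is not restricted.

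The case $X = \R^n$ was introduced by Friedman and Linial \cite{FL}. Nested requests were the first to be handled in all dimensions \cite{BBEKU}, and the ratio for them was improved in \cite{ABCGL, BKLLS, NestedOpt}. For general requests, a finite ratio was obtained in \cite{BLLS}, and a ratio linear in $n$ in \cite{AGGT, Sellke}.

Integer positions are needed when the coordinates count indivisible objects, such as the active machines of each type in a data center. For $X = \{0,\ldots,N\}$, Albers and Quedenfeld \cite{AQ18} showed that the optimal ratio is $3$. (They charge only for upward moves, which is the same up to rescaling and an additive constant.) In dimension $d$ they proved the lower bound $\Omega(2^d/d)$, using the cube $\{0,1\}^d$ with the $\ell_1$-norm, and then turned to a special class of cost functions \cite[Section~1]{AQ21}. There they also name as an open problem how to round a fractional schedule without a large loss. For general convex costs and $d \ge 2$, the only earlier upper bound we are aware of is $2|X|-1$. It holds, with an additive constant, for all metrical task systems \cite{BLS}, and makes no use of convexity.

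\subsection{Nested convex sets}

Let $d \ge 1$ and $m \ge 0$, and put
\[
  \Lambda \coloneqq \Z^d \times \R^m, \qquad h \coloneqq 2^d (m+1) \text{.}
\]
The number $h$ is the Helly number of $\Lambda$, see \cite{Doignon, Hoffman, AW}. Our main theorem says that it also controls nested chasing. All implied constants in this paper are absolute.

\begin{thm}
  \label{thm:nested}
  For every norm on $\R^{d+m}$, nested convex body chasing on $\Lambda$ has an $O(h \log^3 h)$-competitive algorithm. In particular, on $\Z^d$ there is an $O(d^3 2^d)$-competitive algorithm.
\end{thm}

We prove this in Section~\ref{sec:nestedproof}. The bound depends neither on the number of requests nor on the number of lattice points in them. To see that it is nearly sharp, we combine two familiar adversaries. One fixes coordinates one at a time, as in \cite{FL}. The other plays separately over each vertex of the unit cube, as in \cite{BO, AQ21}.

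\begin{prop}
  \label{prop:nestedlower}
  For the maximum norm, the competitive ratio of nested convex body chasing on $\Lambda$ is at least $h-1$.
\end{prop}
\begin{proof}
  We may assume $x_0 = 0$. For each $z \in \{0,1\}^d$ we keep a face $Y_z$ of $[-1,1]^m$, initially the whole cube. The request is the convex hull of $\bigcup_z \{z\} \times Y_z$. Its intersection with $\Lambda$ is exactly this union.

  Suppose the algorithm is at $(z,y)$. If some coordinate $j$ is still free on $Y_z$, we fix it to $-1$ if $y_j \ge 0$, and to $1$ otherwise. If no coordinate is free, we replace $Y_z$ by the empty set. In both cases the algorithm has to move by at least $1$. Each $Y_z$ becomes empty after exactly $m+1$ modifications, so the request still meets $\Lambda$ after $h-1$ steps. At that time $\ALG \ge h-1$ and $\OPT \le 1$.
\end{proof}

\begin{quest}
  Can the factor $\log^3 h$ in Theorem~\ref{thm:nested} be removed?
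\end{quest}

\subsection{Convex functions on a grid}

A subset $X$ of a lattice $\Gamma$ is \emph{lattice-convex} if $X = \conv(X) \cap \Gamma$. The \emph{aspect ratio} of a finite set with at least two points is its diameter divided by the least distance between two of its points.

\begin{cor}
  \label{cor:functions}
  Let $X \subseteq \Z^d$ be a finite lattice-convex set of aspect ratio $\Delta$ with respect to some norm. Then convex function chasing on $X$ has an $O(d^3 2^d \Delta)$-competitive algorithm.
\end{cor}
\begin{proof}
  Let $\gamma \ge 1$ be the ratio that Theorem~\ref{thm:nested} provides for $\Z^d$. Scale the norm and the functions so that the least distance in $X$ is $1$. Subtracting $\min_X f_t$ from $f_t$ lowers $\ALG$ and $\OPT$ by the same amount, so we may assume $\min_X f_t = 0$. Negative values outside $X$ will not matter. For $s \le t$ put
  \[
    K(s,t) \coloneqq \conv \{ x \in X \colon f_s(x) + \cdots + f_t(x) \le 1 \} \text{.}
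  \]
  By convexity, every integer point of $K(s,t)$ lies in $X$ and satisfies the defining inequality. For fixed $s$ these sets decrease with $t$, and $K(s,s) \ne \emptyset$.

  The algorithm stays at $x_0$ as long as $x_0 \in K(1,t)$, which costs at most $1$. If this lasts to the end, it is optimal, since any move costs at least $1$. Otherwise $\OPT \ge 1$, and we divide the remaining time into phases. A phase that starts at time $s$ consists of all $t \ge s$ with $K(s,t) \ne \emptyset$. During the phase we run the algorithm of Theorem~\ref{thm:nested} on the sets $K(s,t)$, starting from the current position.

  The movement cost of a phase is at most $\gamma \Delta$. Hence at most $\gamma\Delta + 1$ points are occupied during the phase. Each of them accounts for a service cost of at most $1$, because it lies in $K(s,t)$ at the last time $t$ at which it is used. So a phase costs at most $3\gamma\Delta$.

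  Let $s_1 < \cdots < s_q$ be the starting times of the phases. For $i < q$ we have $K(s_i,s_{i+1}) = \emptyset$. Therefore every schedule pays at least $1$ during the times $s_i, \ldots, s_{i+1}$, whether it moves or not. Each time belongs to at most two of these intervals, so $q \le 2\,\OPT + 1 \le 3\,\OPT$. Altogether $\ALG \le 1 + 3\gamma\Delta q \le 10 \gamma \Delta \cdot \OPT$.
\end{proof}

In dimension one, the factor $\Delta$ is not needed \cite{AQ18}. In all higher dimensions it cannot be avoided.

\begin{prop}
  \label{prop:gridlower}
  Let $d \ge 2$, $N \ge 1$ and $1 \le p \le \infty$. On $\{0,\ldots,N\}^d$ with the $\ell_p$-norm, convex body chasing has competitive ratio at least $2^d N/24$. The same is true for chasing finite-valued convex functions. Both statements remain true if an additive constant is allowed in the definition of competitiveness.
\end{prop}

The construction is in Section~\ref{sec:lowerproof}. Since the grid has aspect ratio $d^{1/p} N$, the last two results combine as follows.

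\begin{thm}
  \label{thm:grid}
  Let $d \ge 2$, $N \ge 1$ and $1 \le p \le \infty$. The competitive ratio $\gamma$ of convex body chasing, or of convex function chasing, on $\{0,\ldots,N\}^d$ with the $\ell_p$-norm satisfies
  \[
    \tfrac{1}{24} \cdot 2^d N \le \gamma \le O\bigl(d^{3+1/p}\bigr) \cdot 2^d N \text{.}
  \]
  In particular, $\gamma$ has order exactly $N$ in every fixed dimension $d \ge 2$.
\end{thm}

\begin{rem}
  A simpler way to play a phase in Corollary~\ref{cor:functions} is to move, whenever forced, to an integer centerpoint of $K(s,t)$ in the sense of \cite{BO}; see Lemma~\ref{lem:center}. This takes at most $1 + 2^d \ln |X|$ moves and gives the ratio $O(2^d \Delta \log|X|)$. That bound is the better one for small grids. However, it loses a factor $\log N$ in fixed dimension, and it gives no finite ratio for nested requests on $\Z^d$.
\end{rem}

\subsection{When can arbitrary convex sets be chased?}

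A randomized algorithm is called \emph{competitive} if there are constants $\gamma$ and $\beta$ such that its expected cost is at most $\gamma \cdot \OPT + \beta$ for every request sequence that is fixed in advance. This property does not depend on the norm.

\begin{prop}
  \label{prop:classification}
  Let $d,m \ge 0$. Convex body chasing on $\Z^d \times \R^m$ has a competitive randomized algorithm if and only if $d=0$ or $(d,m) = (1,0)$. In these cases it has a competitive deterministic algorithm.
\end{prop}

This is also proved in Section~\ref{sec:lowerproof}. Thus, for general convex costs in two or more integer variables, no way of rounding a fractional online schedule can yield a ratio that depends on the dimension alone. We make no such claim for the special cost functions of \cite{AQ21}.

Randomization does help on a finite grid, where the general bound for metrical task systems \cite{BCLL} gives the ratio $O(d^2 \log^2 (N+1))$.

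\begin{quest}
  For fixed $d \ge 2$, how fast does the randomized competitive ratio on $\{0,\ldots,N\}^d$ grow with $N$?
\end{quest}


\section{Lattice sections of large width}
\label{sec:sections}

\subsection{Background and notation}

By a \emph{convex body} we mean a non-empty compact convex set. A \emph{lattice flat} is an affine subspace $A \subseteq \R^d$ spanned by integer points. Its \emph{direction} is the linear space $V = A - A$. For a convex body $C \subseteq A$ put
\[
  \width_A(C) \coloneqq \inf_u \max_{x,y \in C} u(x-y) \text{,}
\]
where $u$ runs over the non-zero linear functionals on $V$ that are integral on $V \cap \Z^d$. If $A$ is a point, this infimum is $\infty$. We use the flatness theorem in the following form.

\begin{thm}[{\cite[Chapter~VII, Theorem~8.3]{Barvinok}}]
  \label{thm:flat}
  If $\width_A(C) > (\dim A)^{5/2}$, then $C$ contains an integer point.
\end{thm}

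Since Lenstra's work \cite{Lenstra}, the standard use of this theorem is to treat a wide body as continuous, and to cut a flat body into slices that are examined one by one. To get a bound close to $2^d$, we cannot afford to visit all slices. Instead we look at all wide sections at once, in all directions, and show that they restrict each other.

\begin{defn}
  Fix a positive integer $T$, and put $T_r \coloneqq 2^{d-r}\, T$ for $0 \le r \le d$. Let $P \subseteq \R^d$ be a convex body. A lattice flat $A$ is \emph{wide for $P$} if it meets $P$ and
  \[
    \width_A(P \cap A) \ge T_{\dim A} \text{.}
  \]
  Every integer point of $P$ is a wide flat. If $P$ contains an integer point, we write $r(P)$ for the largest dimension of a wide flat, and $\W(P)$ for the set of wide flats of that dimension.
\end{defn}

If $P' \subseteq P$, then a flat that is wide for $P'$ is wide for $P$. Hence $r(P') \le r(P)$, and $\W(P') \subseteq \W(P)$ in the case of equality.

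For a rational subspace $V \subseteq \R^d$, let $\Gamma_V$ be the image of $\Z^d$ in $\R^d/V$. It is a lattice of rank $d - \dim V$, and its points are the lattice flats with direction $V$. Let $Z_V(P) \subseteq \Gamma_V$ be the finite set of those that are wide for $P$.

\begin{lem}
  \label{lem:convex}
  The set $Z_V(P)$ is lattice-convex in $\Gamma_V$.
\end{lem}
\begin{proof}
  Let $A \in \Gamma_V$ be a convex combination $\sum_i \lambda_i A_i$ of flats $A_i \in Z_V(P)$. Then $P \cap A$ contains the Minkowski sum $\sum_i \lambda_i (P \cap A_i)$. For each functional $u$, the quantity $\max_{x,y \in C} u(x-y)$ is additive and positively homogeneous in $C$. So $A$ is wide.
\end{proof}

\subsection{Counting wide flats of top dimension}

The next lemma is the reason for halving the threshold from one dimension to the next.

\begin{lem}
  \label{lem:count}
  Let $P$ contain an integer point, and let $r = r(P)$. For a rational subspace $V$ of dimension $r$, let $\nu_V$ be the number of classes of $\Gamma_V/2\Gamma_V$ that meet $Z_V(P)$. Then
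  \[
    \sum_V \nu_V \le 2^{d-r} \qquad \text{and} \qquad |\W(P)| \le T_0^{\,d} \text{.}
  \]
\end{lem}
\begin{proof}
  Both claims are clear for $r = d$, so let $r < d$.

  Let $\Pi_V \subseteq \Z^d/2\Z^d$ be the set of residues of the integer points that lie on flats from $Z_V(P)$. These points need not belong to $P$. The map $\Z^d/2\Z^d \to \Gamma_V/2\Gamma_V$ is onto and has fibers of size $2^r$, and $\Pi_V$ is the preimage of the classes that meet $Z_V(P)$. So $|\Pi_V| = 2^r \nu_V$. For the first claim it therefore suffices to show that the sets $\Pi_V$ are pairwise disjoint.

  Suppose that $A, A' \in \W(P)$ have directions $V \ne V'$ and contain integer points $a \equiv a' \pmod 2$. Then
  \[
    A'' \coloneqq \tfrac{1}{2}(a+a') + V + V'
  \]
  is a lattice flat of dimension greater than $r$, and $P \cap A''$ contains $\frac12 (P \cap A) + \frac12 (P \cap A')$. A non-zero integral functional on $V+V'$ restricts to a non-zero integral functional on $V$ or on $V'$. Hence
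  \[
    \width_{A''}(P \cap A'') \ge \tfrac12 T_r = T_{r+1} \ge T_{\dim A''} \text{.}
  \]
  This contradicts the maximality of $r$.

  Next we show that $|Z_V(P)| \le T_{r+1}^{\,d-r}$. Otherwise two distinct flats $A, A' \in Z_V(P)$ are congruent modulo $T_{r+1}\Gamma_V$. Their affine hull is a lattice flat of dimension $r+1$. Let $W$ be its direction, and let $u$ be a non-zero integral functional on $W$. If $u$ does not vanish on $V$, then it varies by at least $T_r$ on $P \cap A$. If $u$ vanishes on $V$, then it induces a non-zero functional on the line $W/V$ that is integral on $\Gamma_V \cap (W/V)$. In this case $|u(x-x')| \ge T_{r+1}$ for $x \in P \cap A$ and $x' \in P \cap A'$. So the affine hull is wide, which is again a contradiction.

  By the first claim, at most $2^{d-r}$ of the sets $Z_V(P)$ are non-empty. Therefore $|\W(P)| \le (2T_{r+1})^{d-r} \le T_0^{\,d}$.
\end{proof}

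\subsection{A central wide flat}

We need a form of the integer centerpoint theorem (compare \cite{BO}) that counts only the occupied residue classes. Its proof is the parity argument of Doignon, Bell and Scarf \cite{Doignon, Bell, Scarf}.

\begin{lem}
  \label{lem:center}
  Let $Z$ be a non-empty finite lattice-convex subset of a lattice $\Gamma$, and suppose that $Z$ meets $\nu$ classes of $\Gamma/2\Gamma$. Then there is a point $z \in Z$ such that $|Z \setminus Z'| \ge |Z|/\nu$ for every lattice-convex set $Z' \subseteq Z \setminus \{z\}$.
\end{lem}
\begin{proof}
  A \emph{cap} with \emph{base} $b \in Z$ is a set $\{ y \in Z \colon \ell(y) \ge \ell(b) \}$, where $\ell$ is a linear functional that is injective on $Z$. Call it \emph{light} if it has fewer than $|Z|/\nu$ points.

  Suppose the lemma fails. Then every $z \in Z$ is missed by a lattice-convex set $Z' \subseteq Z$ with $|Z \setminus Z'| < |Z|/\nu$. Separating $z$ strictly from $\conv(Z')$ by a generic functional, we find a light cap with base $z$. So $Z$ can be covered by light caps $C_1, \ldots, C_k$, with functionals $\ell_i$ and bases $b_i$. Choose the cover so that $\sum_i |C_i|$ is minimal. Removing the base from a light cap leaves a light cap or the empty set. Hence $b_i \notin C_j$ for $i \ne j$.

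  As the caps are light, we have $k > \nu$. Thus $b_i \equiv b_j \pmod{2\Gamma}$ for some $i \ne j$. The midpoint $y = \frac12(b_i+b_j)$ belongs to $Z$, so it lies in one of the caps. That cap contains $b_i$ or $b_j$, so we may assume that it is $C_i$. But $b_j \notin C_i$ means $\ell_i(b_j) < \ell_i(b_i)$. This gives $\ell_i(y) < \ell_i(b_i)$, a contradiction.
\end{proof}

\begin{prop}
  \label{prop:central}
  Let $P \subseteq \R^d$ be a convex body that contains an integer point, and let $r = r(P)$. Then $|\W(P)| \le T_0^{\,d}$, and there is a flat $A \in \W(P)$ with the following property. If $P' \subseteq P$ is a convex body for which $A$ is not wide, then at least $2^{r-d}\, |\W(P)|$ members of $\W(P)$ are not wide for $P'$.
\end{prop}
\begin{proof}
  The bound on $|\W(P)|$ is part of Lemma~\ref{lem:count}. We have $\sum_V |Z_V(P)| = |\W(P)|$ and $\sum_V \nu_V \le 2^{d-r}$. So some $V$ with $\nu_V > 0$ satisfies $|Z_V(P)|/\nu_V \ge 2^{r-d}\,|\W(P)|$. By Lemma~\ref{lem:convex}, the sets $Z = Z_V(P)$ and $Z' = Z_V(P')$ are lattice-convex. Hence the point of $Z$ given by Lemma~\ref{lem:center} is a flat with the required property.
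\end{proof}

We call such a flat $A$ \emph{central for $P$}.


\section{Proof of Theorem~\ref{thm:nested}}
\label{sec:nestedproof}

The algorithm chooses a feasible point, chases the requests recursively in a small ball around it, and chooses a new point when that ball contains no feasible point any more. This recursion is adapted from the continuous algorithm of Argue, Bubeck, Cohen, Gupta and Lee \cite{ABCGL}, and centroids of thickened bodies are used in \cite{BKLLS}. In the continuous case an exhausted ball is separated from the request by a hyperplane. In our case the ball may still meet the request, and Section~\ref{sec:sections} serves to show that progress is made nevertheless.

Write $B(c,\rho)$ for the closed ball of the given norm, and $\pi \colon \R^{d+m} \to \R^d$ for the projection onto the first $d$ coordinates. Let $0 < \varepsilon \le \frac12$. We apply Section~\ref{sec:sections} with
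\[
  T \coloneqq \bigl\lceil 9 d^{5/2}/\varepsilon \bigr\rceil \text{.}
\]
For $Q \subseteq \R^{d+m}$ and a lattice flat $A \subseteq \R^d$, put $Q_A \coloneqq Q \cap (A \times \R^m)$. Then $\pi(Q_A) = \pi(Q) \cap A$.

\begin{lem}
  \label{lem:round}
  Let $Q$ be a convex body contained in a ball of radius $\rho$, and let $A$ be wide for $\pi(Q)$. Then every $q \in Q_A$ is within distance $\varepsilon\rho/4$ of a point of $Q_A \cap \Lambda$.
\end{lem}
\begin{proof}
  The body $Q' = q + \frac{\varepsilon}{8}(Q_A - q)$ is contained in $Q_A \cap B(q,\varepsilon\rho/4)$. Its projection satisfies $\width_A(\pi(Q')) \ge \varepsilon T/8 > d^{5/2}$. By Theorem~\ref{thm:flat}, the set $\pi(Q')$ contains an integer point, so $Q'$ meets $\Lambda$.
\end{proof}

We describe one level of the recursion as a game.

\begin{defn}
  The \emph{game in a ball $B$} of radius $\rho$ proceeds in rounds. In round $i$, the opponent presents a convex body $Q_i \subseteq B$ that meets $\Lambda$, and the player answers with a point $c_i \in Q_i \cap \Lambda$. The opponent must obey the rules
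  \begin{equation}
    \label{eq:rules}
    Q_{i+1} \subseteq Q_i \qquad \text{and} \qquad Q_{i+1} \cap \Lambda \cap B(c_i, \varepsilon\rho) = \emptyset \text{.}
  \end{equation}
\end{defn}

\begin{lem}
  \label{lem:game}
  The player has a strategy under which the number of rounds is at most
  \[
    M \coloneqq 24\, h\, d \cdot \ln(T_0) \cdot \ln(9/\varepsilon) \text{.}
  \]
\end{lem}
\begin{proof}
  Put $P_i = \pi(Q_i)$. The player keeps an \emph{active} lattice flat $A$. In the first round, and in every round $i$ in which the previous active flat is not wide for $P_i$, the player activates a flat that is central for $P_i$.

  We first count the activations of flats of a given dimension $r$. They take place in rounds with $r(P_i) = r$. By Proposition~\ref{prop:central}, we have $|\W(P_i)| \le T_0^{\,d}$ at the first of them, and from each one to the next $|\W(P_i)|$ is multiplied by at most $1 - 2^{r-d}$. Since $\W(P_i)$ is never empty, the number of these activations is at most
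  \begin{equation}
    \label{eq:flats}
    1 + 2^{d-r} d \ln T_0 \le 2 \cdot 2^{d-r} d \ln T_0 \text{.}
  \end{equation}

  Now we specify the answers while a flat $A$ of dimension $r$ is active. Put $k = r+m$. If $k = 0$, then $A$ is a point of $Q_i \cap \Lambda$, and the player answers with this point. By \eqref{eq:rules}, it stays active for only one round.

  Let $k \ge 1$. Let $U$ be the $k$-dimensional linear space parallel to $A \times \R^m$, and put
  \[
    D \coloneqq U \cap B(0,\varepsilon\rho/4), \qquad E_i \coloneqq (Q_i)_A + D \text{.}
  \]
  As long as $A$ is wide for $P_i$, Lemma~\ref{lem:round} shows that every point of $E_i$ is within distance $\varepsilon\rho/2$ of $Q_i \cap \Lambda$. The player answers with a point $c_i \in Q_i \cap \Lambda$ within distance $\varepsilon\rho/2$ of the centroid $g_i$ of the $k$-dimensional body $E_i$.

  Suppose that $A$ is still wide for $P_{i+1}$. Then $g_i \notin E_{i+1}$. Indeed, otherwise some point of $Q_{i+1} \cap \Lambda$ would be within distance $\varepsilon\rho/2$ of $g_i$, and hence within distance $\varepsilon\rho$ of $c_i$, contrary to \eqref{eq:rules}. Gr\"unbaum's inequality \cite{Grunbaum} says that a closed half-space containing the centroid of a convex body contains at least the fraction $1/e$ of its volume. As $E_{i+1} \subseteq E_i$ is compact and convex, we get
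  \[
    \vol_k(E_{i+1}) \le (1 - 1/e) \vol_k(E_i) \le e^{-1/3} \vol_k(E_i) \text{.}
  \]
  Each $E_i$ contains a translate of $D$. Since $(Q_i)_A$ has diameter at most $2\rho$, the body $E_i$ is contained in a translate of $(1+8/\varepsilon) D \subseteq (9/\varepsilon) D$. So the number of rounds in which $A$ is active is at most
  \begin{equation}
    \label{eq:rounds}
    1 + 3k \ln(9/\varepsilon) \le 3(r+m+1) \ln(9/\varepsilon) \text{,}
  \end{equation}
  and this bound also holds for $k=0$.

  It remains to multiply \eqref{eq:flats} by \eqref{eq:rounds} and to sum over $r$. Since $\sum_{r \ge 0} 2^{-r}(r+m+1) = 2m+4 \le 4(m+1)$, the result is at most $M$.
\end{proof}

The point of Lemma~\ref{lem:game} is that $M$ grows only polylogarithmically in $1/\varepsilon$. Choose $\varepsilon = 1/(Ch^2)$ with a constant $C \ge 1$. Then $d$, $\ln T_0$ and $\ln(9/\varepsilon)$ are all $O(\log(Ch))$. So $M\varepsilon = O(\log^3(Ch)/(Ch))$, and for a sufficiently large absolute constant $C$ we have
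\begin{equation}
  \label{eq:eps}
  M \varepsilon \le \tfrac12 \qquad \text{and} \qquad M = O(h \log^3 h) \text{.}
\end{equation}

\begin{lem}
  \label{lem:local}
  Let $x_0 \in \Lambda$ and $\rho > 0$. There is an online algorithm that starts at $x_0$ and serves nested requests for as long as they meet $\Lambda \cap B(x_0,\rho)$. It stays in $B(x_0,2\rho)$, and its total movement is at most $6M\rho$.
\end{lem}
\begin{proof}
  The algorithm keeps a stack of balls $B_0, \ldots, B_j$, where $B_i$ has radius $\varepsilon^i \rho$ and the center of $B_{i+1}$ lies in $B_i \cap \Lambda$. Initially the stack consists of $B_0 = B(x_0,\rho)$. Each ball has its own game, in which we follow the strategy of Lemma~\ref{lem:game}. The position of the algorithm is always the center of the top ball.

  Let a request $K$ arrive. If it contains the current position, nothing happens. Otherwise we remove balls from the top of the stack until the top ball $B_i$ meets $K \cap \Lambda$. By assumption, $B_0$ is never removed. We play the next round of the game in $B_i$, with $K \cap B_i$ as the opponent's body. Then we move to the answer $c \in K \cap B_i \cap \Lambda$ and put $B(c,\varepsilon^{i+1}\rho)$ on the stack.

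  The opponent obeys \eqref{eq:rules}. Indeed, the requests are nested, and the ball created in the previous round of the same game has been removed, so it does not meet $K \cap \Lambda$. Hence every game has at most $M$ rounds. By induction on $i$, at most $M^{i+1}$ rounds are played in balls of radius $\varepsilon^i\rho$ altogether.

  The centers of $B_i, \ldots, B_j$ are within distance $\varepsilon^i\rho\,(1+\varepsilon+\varepsilon^2+\cdots) \le 2\varepsilon^i\rho$ of the center of $B_i$. So the algorithm stays in $B(x_0,2\rho)$, and a round in $B_i$ causes a move of length at most $3\varepsilon^i\rho$. By \eqref{eq:eps}, the total movement is at most
  \[
    \sum_{i \ge 0} M^{i+1} \cdot 3\varepsilon^i \rho \le 6M\rho \text{.} \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
  We use the standard doubling argument, as in \cite{BBEKU}. Let $\delta_t$ be the distance from $x_0$ to the closed set $K_t \cap \Lambda$. It does not decrease with $t$, and it equals the optimal cost for the first $t$ requests.

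  Start with $\rho = 0$, and stay at $x_0$ while $\delta_t = 0$. Whenever $\delta_t > \rho$, set $\rho = 2\delta_t$ and restart the algorithm of Lemma~\ref{lem:local} from $x_0$, with $K_t$ as its first request. By the triangle inequality, we may account for a restart as if we first returned to $x_0$. A run with radius $\rho$ then costs at most $(6M+2)\rho$, including the return. The successive radii at least double, and the last one is at most $2\,\OPT$. So they add up to at most $4\,\OPT$, and $\ALG \le 4(6M+2) \cdot \OPT$. The theorem follows from \eqref{eq:eps}.
\end{proof}


\section{Proofs of Propositions~\ref{prop:gridlower} and~\ref{prop:classification}}
\label{sec:lowerproof}

Both proofs use one observation. A segment with a gap is not convex, but it becomes lattice-convex when its two pieces are placed on adjacent rows of the lattice. So one extra integer coordinate allows a request to forbid any single position on a line.

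\begin{proof}[Proof of Proposition~\ref{prop:gridlower}]
  We first choose a set $S \subseteq \{0,\ldots,N\}^{d-2}$. For $d \le 3$ let $S = \{0\}$. For $d \ge 4$ let $S$ consist of all subset sums of the vectors
  \[
    v_i \coloneqq (N-1) e_i + e_{i+1}, \qquad 1 \le i \le d-3 \text{.}
  \]
  Together with $e_1$, these vectors form a basis of $\Z^{d-2}$. Hence $S$ is both the vertex set of $\conv(S)$ and the set of its integer points. If two subsets first differ in the index $i$, then the $i$-th coordinates of their sums differ by $N-1$. So distinct points of $S$ are at distance at least $\max(N-1,1) \ge N/2$. In all cases $|S| \ge 2^{d-3}$.

  Call the elements of $S \times \{0,\ldots,N\}$ \emph{sites}. We say that the grid points $(s,a,0)$ and $(s,a,1)$ lie \emph{over} the site $(s,a)$. For a site $\sigma = (s,a)$ define
  \[
    R(\sigma) \coloneqq \bigl( (S \setminus \{s\}) \times \{0,\ldots,N\} \times \{0,1\} \bigr)
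    \cup \{ (s,b,0) \colon 0 \le b < a \} \cup \{ (s,b,1) \colon a < b \le N \} \text{,}
  \]
  where $b$ is an integer. This set is lattice-convex. Indeed, for an integer point of its convex hull, the first $d-2$ coordinates form a vertex of $\conv(S)$, and the last coordinate is $0$ or $1$. So the point is a convex combination of points from a single row of $R(\sigma)$, and the rows are intervals. Moreover, $R(\sigma)$ has a point over every site except $\sigma$, and none over $\sigma$.

  Given an online algorithm, choose any site $\sigma_0$. At time $t$ request $\conv R(\sigma_{t-1})$, and let $\sigma_t$ be the site under the answer $x_t$. Then $\sigma_t \ne \sigma_{t-1}$. For $t \ge 2$ we get
  \begin{equation}
    \label{eq:online}
    \|x_t - x_{t-1}\|_p \ge \|\sigma_t - \sigma_{t-1}\|_p \ge 1 \text{.}
  \end{equation}

  To bound $\OPT$, we average over many schedules, as in the lower bound for the $k$-server problem \cite{MMS}. We maintain $|S|(N+1)-1 \ge |S|N$ schedules. At time $t$ they all lie in $R(\sigma_{t-1})$, one over each site other than $\sigma_{t-1}$. To serve the next request, the schedule over $\sigma_t$ moves to a point over $\sigma_{t-1}$, and the others change their last coordinate if they have to. Write $\sigma_{t-1} = (s,a)$ and $\sigma_t = (s',a')$.
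  \begin{itemize}
  \item If $s = s'$, the first move costs at most $|a-a'|+1$. Among the other schedules, only those over the $|a-a'|-1$ sites strictly between $\sigma_{t-1}$ and $\sigma_t$ have to change their last coordinate.
  \item If $s \ne s'$, the first move keeps the last coordinate and costs $\|\sigma_t-\sigma_{t-1}\|_p$. Among the other schedules, only those over sites $(s',b)$ may have to change their last coordinate. Their number is $N \le 2\|s-s'\|_p$.
  \end{itemize}
  In both cases the schedules pay at most $3\|\sigma_t-\sigma_{t-1}\|_p$ in total. By \eqref{eq:online}, it follows that
  \[
    |S| N \cdot \OPT \le 3\,\ALG + \beta_0 \text{,}
  \]
  where $\beta_0$ covers the first two requests and depends only on $d$ and $N$. Also by \eqref{eq:online}, $\ALG$ tends to infinity with the number of requests. So a bound $\ALG \le \gamma \cdot \OPT + \beta$ forces $\gamma \ge |S|N/3 \ge 2^d N/24$.

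  Finally, consider an algorithm for finite-valued convex functions. Replace each request $K_t$ by a multiple $f_t$ of the distance to $K_t$, so large that $f_t$ is at least twice the diameter of the grid at all grid points outside $K_t$. This does not increase $\OPT$. Let $x_t$ be the answer to $f_t$. Put $y_t = x_t$ if $x_t \in K_t$, and let $y_t$ be any grid point of $K_t$ otherwise. Then $2\|y_t-x_t\|_p \le f_t(x_t)$. So the points $y_t$ chase the sets $K_t$ online at no greater cost, and the lower bound carries over.
\end{proof}

\begin{rem}
  For weighted norms, the aspect ratio in Corollary~\ref{cor:functions} cannot be replaced by the side length $N$. Let $d \ge 4$, $j = \lceil \log_2 (2d) \rceil$ and $k = d-j$, and take the points of $\{0,\ldots,N\}^k$ as sites. To forbid a site $a$, place the $2k$ sets of sites $\{b \colon b_i < a_i\}$ and $\{b \colon b_i > a_i\}$ over distinct vertices of $\{0,1\}^j$. Use the $\ell_1$-norm with weight $1$ on the first $k$ coordinates and weight $j^{-1}(N+1)^{-k}$ on the last $j$. In the argument above, the $(N+1)^k-1$ schedules now pay at most $\|\sigma_t-\sigma_{t-1}\|_1 + 1 \le 2\|\sigma_t-\sigma_{t-1}\|_1$ per request. So the competitive ratio is at least $\frac12 N^{d - \lceil \log_2(2d) \rceil}$.
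\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:classification}]
  For $d = 0$ a competitive deterministic algorithm is given in \cite{BLLS}. On $\Z$, move to the nearest integer in the requested interval. By induction on $t$, the cost of this rule up to time $t$, plus $|x_t - y_t|$, is at most the cost of any feasible schedule $y_1,\ldots,y_t$. So the rule is optimal.

  Now let $d \ge 1$ and $d+m \ge 2$. Suppose that some randomized algorithm has expected cost at most $\gamma \cdot \OPT + \beta$. We may assume that the norm is the maximum norm and that $x_0 = 0$. All our requests lie in a coordinate plane whose second coordinate is an integer variable.

  Fix $k \ge 1$, and consider the following problem. A token starts at the point $0$ of $\{0,\ldots,k\} \subseteq \R$. A request is a point $a$ of this set, and the token must then be placed on one of the other points, paying the distance. This is the $k$-server problem on $k+1$ points, with the token marking the unoccupied point. Bubeck, Coester and Rabani \cite{BCR} proved that the randomized competitive ratio of the $k$-server problem is $\Omega(\log k)$ in every metric space with more than $k$ points. So it suffices to construct a $\gamma$-competitive randomized algorithm for the token, for every $k$.

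  Let $L$ be a positive integer. Translate a request $a$ into
  \[
    \conv\Bigl( \bigl( [0,(a-1)L] \times \{0\} \bigr) \cup \bigl( [(a+1)L,kL] \times \{1\} \bigr) \Bigr) \text{,}
  \]
  where the first interval is empty for $a=0$ and the second for $a=k$. Let $y_t$ be the first coordinate of the answer of the chasing algorithm. It lies in one of the two intervals. Draw $\theta \in [0,1)$ uniformly and independently, once and for all, and put the token on $\lfloor y_t/L + \theta \rfloor$. This position is allowed, and on average over $\theta$ the token moves by $|y_t-y_{t-1}|/L$.

  Conversely, a schedule for the token with $\tau$ requests and cost $c$ yields a chasing schedule of cost at most $Lc + \tau$. Hence, if $c$ is the optimal cost for the token, our token has expected cost at most
  \[
    \gamma c + \frac{\gamma\tau + \beta}{L} \text{.}
  \]

  A randomized algorithm for the token is described by the distribution of its answers to each finite request sequence. These are countably many probability vectors of finite length, and feasibility and the online property are closed conditions on them. So our algorithms converge along a subsequence as $L \to \infty$. The limit is $\gamma$-competitive, which is impossible for large $k$.
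\end{proof}


\end{document}
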